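\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\def\HH{{\cal H}}
\def\XX{{\cal X}}
\def\OO{{\cal O}}
\def\F{{\bf F}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\PP{{\bf P}}
\def\PSL{{\rm PSL}}
\def\Aut{{\rm Aut}}
\def\Qed{~~$\diamondsuit$}
\begin{document}

\title{The level-3 Shimura curve of the $(2,3,7)$\\
triangle group from five linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Shimura curve $\XX_0(3)$ from five linear equations}
\institute{}
\maketitle

\begin{abstract}
The $(2,3,7)$ triangle group is arithmetic, and its congruence subgroup
$\Gamma_0(3)$ uniformizes a Shimura curve $\XX_0(3)$ of genus~$1$ with a
Belyi map of degree~$28$. Elkies determined the curve and the map by a
$29$-adic machine computation. We prove his theorem by hand, in
characteristic zero. The triangle group has no nonzero automorphic form
of weight~$32$, so its form of weight~$12$ satisfies a quadratic
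differential equation. On $\XX_0(3)$, five coefficients of this equation
can be solved in succession as linear equations. They determine both the
curve and the form, and the Belyi map follows by differentiation.
The argument also recovers the uniqueness of the cover with the given
ramification, and the differential equation that uniformizes it.
\end{abstract}

\section{Introduction}

\subsection{Review: the $(2,3,7)$ triangle group and its cover of level~3.}

Put $K=\Q(\cos 2\pi/7)$, and let $\OO$ be a maximal order in a quaternion
algebra over~$K$ whose only ramified places are two of the real ones.
The elements of~$\OO$ of reduced norm~$1$, taken modulo $\pm1$, act on the
upper half-plane~$\HH$ as the $(2,3,7)$ triangle group~$\Delta$
\cite{Shimura}. The quotient $\XX(1)=\HH/\Delta$ is a projective line.
Write $t$ for its coordinate with values $0,1,\infty$ at the elliptic
points of orders $2,3,7$. We use the same letter for the pullback of~$t$
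to $\HH$ or to any other cover.

The prime $3$ is inert in~$K$, and by strong approximation~\cite{V}
reduction modulo~$3$ maps $\Delta$ onto $\PSL_2(\F_{27})$.
The stabilizer in~$\Delta$ of a point of $\PP^1(\F_{27})$ is the group
$\Gamma_0(3)$, of index~$28$, and $\XX_0(3)=\HH/\Gamma_0(3)$.
The three standard generators of~$\Delta$ keep their orders in
$\PSL_2(\F_{27})$, since killing one of them kills all three.
A point stabilizer in $\PSL_2(\F_{27})$ has order $27\cdot13$, so the
generators of orders $2$ and~$7$ fix no point. The generator of order~$3$
is unipotent and fixes exactly one. Hence $t:\XX_0(3)\to\PP^1$ has
ramification
\begin{equation}\label{ram}
2^{14},\quad 3^9\,1,\quad 7^4\qquad\hbox{above}\qquad t=0,\ 1,\ \infty,
\end{equation}
and is unramified elsewhere.

Elkies \cite[Theorem~1]{Elkies} found equations for this cover.
He solves for its coefficients modulo~$29$, and uses Beckmann's theorem on
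good reduction~\cite{Beckmann} and the rank of a Jacobian matrix to obtain
uniqueness in characteristic zero. He then lifts the solution to precision
$29^{128}$, recognizes rational numbers by lattice reduction, and checks
an identity between functions of degree~$28$. He notes that, with the
formulas in hand, one could instead check that identity and compute the
monodromy. There are now general algorithms for Belyi maps, such as the
numerical method of~\cite{KMSV}, whose output is likewise verified
afterwards; see the survey~\cite{SV}. Sijsling~\cite{Sijsling} uses Belyi
maps to compute the curves and Picard--Fuchs equations for groups of
signature $(1;e)$ commensurable with a triangle group, a class that
includes $\Gamma_0(3)$.

In section~2 we deduce the formulas directly from~(\ref{ram}).
The only unknowns are three coefficients of the curve and three of a
function of degree~$4$, and one of the six is removed by scaling.
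Since the cover exists and each step is forced, nothing is left to verify
at the end: the identity of degree~$28$ is proved without being expanded,
and no monodromy is computed. We use only standard facts about elliptic
functions and the Schwarzian derivative.

The closest method we know is that of van Hoeij and Vidunas
\cite[\S2.2]{HV}. For Belyi maps of genus~$0$ and type $(2,3,m)$, they pull
back the hypergeometric equation and eliminate two of the three unknown
polynomials. This leaves a nonlinear differential equation for the
denominator, with the accessory parameters as further unknowns, which they
solve by computer algebra. We follow the same plan in genus~$1$, but get
the equation from a count of zeros. The equation itself is classical.
It says that the fourth Rankin--Cohen bracket~\cite{Zagier} of a form with
itself vanishes, and it is a version of the generalized Chazy
equation~\cite{CO}. Our Proposition~1 is the hyperbolic analogue of the
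results of Gordan and Klein on the covariants of the icosahedral form,
which Edwards~\cite{Edwards} used to solve $X^2+Y^3+Z^5=0$.
What we add is the observation that on $\XX_0(3)$, with the Schwarzian
derivative itself as a Weierstrass coordinate, solving this equation
takes only a few linear steps.

\section{The curve $\XX_0(3)$}

\subsection{Preliminaries}

A {\em form of weight}~$2k$ is a holomorphic function $g$ on~$\HH$ such
that $g(\tau)(d\tau)^k$ is $\Delta$-invariant. If $g\neq0$, this
$k$-differential descends to~$\PP^1$, where its divisor has degree~$-2k$.
Where $g$ vanishes to order~$n$ and the stabilizer has order~$e$, the
descended differential has order $n/e-k(1-1/e)$. Summing gives
\begin{equation}\label{valence}
21n_2+14n_3+6n_7+42n_1=k,
\end{equation}
where $n_2,n_3,n_7$ are the orders of~$g$ at the elliptic points and $n_1$
counts its other zeros modulo~$\Delta$. On $\HH$ the function $t$ takes the
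values $0,1,\infty$ with multiplicities $2,3,7$, so
$$
f=\kappa\,\frac{(dt/d\tau)^6}{t^3(t-1)^4}\qquad(\kappa\in\C^*)
$$
is a form of weight~$12$. It has simple zeros at the poles of~$t$, and no
other zeros.

Let $\tau=\tau(z)$ be a local biholomorphism from a domain in~$\C$
to~$\HH$, and let primes denote $d/dz$. Recall that the Schwarzian
derivative $\{\tau,z\}=(\tau''/\tau')'-\frac12(\tau''/\tau')^2$ does not
change when a M\"obius transformation is applied to~$\tau$. Set
$$
X=\tfrac14\{\tau,z\},\qquad
B_0=f(\tau)\,(\tau')^6=\kappa\,\frac{(t')^6}{t^3(t-1)^4},
$$
and define $B_1,\dots,B_4$ by
\begin{equation}\label{rec}
(12+k)B_{k+1}=B_k'-2kXB_{k-1}\qquad(0\le k\le3,\ \ B_{-1}=0).
\end{equation}
Finally put
\begin{align*}
H&=B_0B_2-B_1^2,\\
T&=B_0^2B_3-3B_0B_1B_2+2B_1^3,\\
I&=B_0B_4-4B_1B_3+3B_2^2.
\end{align*}

\noindent{\bf Proposition 1.}
{\em
i) We have $I=0$.\\
ii) There is a constant $C\neq0$ such that
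$T^2=C\,t\,B_0^7$ and $4H^3=C\,(1-t)\,B_0^7$.
}

\medskip\noindent{\em Proof}\/:
Write $f_k,H_f,T_f,I_f$ for the functions $B_k,H,T,I$ obtained when
$\tau=z$. In that case $X=0$, so $df_j/d\tau=(12+j)f_{j+1}$.
We first show that for general $\tau(z)$,
\begin{equation}\label{cov}
H=(\tau')^{14}H_f(\tau),\qquad
T=(\tau')^{21}T_f(\tau),\qquad
I=(\tau')^{16}I_f(\tau).
\end{equation}
Let $\lambda=\tau''/(2\tau')$ and $g_j=(\tau')^{6+j}f_j(\tau)$. Then
$$
\lambda'-\lambda^2=2X,\qquad g_j'=(12+j)g_{j+1}+(12+2j)\lambda g_j .
$$
Differentiate $\beta_k=\sum_j\binom kj\lambda^{k-j}g_j$ and use
$$
\textstyle
(11+j)\binom k{j-1}+(12+2j)\binom kj=(12+k)\binom{k+1}j-k\binom{k-1}j .
$$
The result is
$\beta_k'=(12+k)\beta_{k+1}+k(\lambda'-\lambda^2)\beta_{k-1}$,
which is~(\ref{rec}). Hence $B_k=\beta_k$.
As polynomials in $\lambda,g_0,\dots,g_4$ the $\beta_k$ satisfy
$\partial\beta_k/\partial\lambda=k\beta_{k-1}$, and so the
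$\lambda$-derivatives of $H,T,I$ vanish. We may therefore evaluate
$H,T,I$ with $g_k$ in place of~$B_k$, which gives~(\ref{cov}).
It now suffices to prove the proposition for $\tau=z$.

Take $\tau=\gamma(z)$ with $\gamma\in\Delta$. Then $X=0$ and $B_0=f(z)$,
so $B_k=f_k(z)$, and (\ref{cov}) says that $H_f,T_f,I_f$ are forms of
weight~$2k$ with $k=14,21,16$.

i) Equation (\ref{valence}) has no solution in nonnegative integers for
$k=16$. Thus $I_f=0$.

ii) At a zero of~$f$ we have $f_1\neq0$, $H_f=-f_1^2$ and $T_f=2f_1^3$,
so $H_f$ and $T_f$ are nonzero forms. For $k=14$ the only solution
of~(\ref{valence}) is $n_3=1$, and for $k=21$ it is $n_2=1$, with the other
terms zero. Therefore $T_f^2/(tf^7)$ and $4H_f^3/((1-t)f^7)$ are
$\Delta$-invariant functions without zeros or poles, and so are nonzero
constants. The two constants agree, because at a zero of~$f$ both
$4H_f^3/T_f^2$ and $(1-t)/t$ equal~$-1$.\Qed

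\medskip
Now let $t:E\to\PP^1$ be any connected cover that has
ramification~(\ref{ram}) and no other. By Riemann--Hurwitz $E$ has
genus~$1$. Write $E=\C/\Lambda$, with coordinate~$z$, placing the simple
zero $P_0$ of $t-1$ at $z=0$. At every other point of~$E$ the ramification
index of~$t$ equals that of $\HH\to\PP^1$ above the same value. So near
such a point $t$ lifts to a local biholomorphism $\tau(z)$ into~$\HH$,
unique up to~$\Delta$. Thus $X$ and the $B_k$ are single-valued holomorphic
functions on $E-\{P_0\}$, and they satisfy Proposition~1.

\medskip\noindent{\bf Proposition 2.}
{\em
i) The functions $X$ and $Y=X'/6$ identify $E$ with a cubic
$$
Y^2=X^3+aX^2+bX+c
$$
having $P_0$ at infinity, and $Y'=9X^2+6aX+3b$.\\
ii) After rescaling $z$ and $\kappa$, there are constants $q,r$ with
$$
B_0=X^2+qX+r+13Y.
$$
}

\noindent{\em Proof}\/:
i) Let $\tau_0\in\HH$ be an elliptic point of order~$3$, and put
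$\zeta=(\tau-\tau_0)/(\tau-\bar\tau_0)$. Both $\zeta^3$ and $z$ are local
coordinates on the $t$-line at $t=1$, so $\zeta=z^{1/3}h(z)$ with $h$
holomorphic and $h(0)\neq0$. Hence $\zeta''/\zeta'+2/(3z)$ is holomorphic
at~$0$, and $X=\frac14\{\zeta,z\}=1/(9z^2)+O(1/z)$.
An elliptic function with at most one simple pole is constant, so
$X=\wp/9+{\rm const}$ and $Y=\wp'/54$, where $\wp$ is the Weierstrass
function of~$\Lambda$. The differential equation of~$\wp$ gives the cubic,
and differentiating the cubic gives~$Y'$.

ii) Since $t-1$ has a simple zero at~$P_0$, the pole of
$B_0=\kappa(t')^6/(t^3(t-1)^4)$ there has order exactly~$4$.
So $B_0=X^2+qX+r+pY$ for suitable $\kappa,p,q,r$.
If $p=0$, then (\ref{rec}) shows that $B_k(-z)=(-1)^kB_k(z)$, so
$t=T^2/(CB_0^7)$ is an even function of~$z$. This is impossible, as $t-1$
has a simple zero at $z=0$. Thus $p\neq0$. Replacing the coordinate $z$ by
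$z/\mu$ multiplies $X,Y$ by $\mu^2,\mu^3$, and hence, once $\kappa$ is
readjusted, multiplies $p$ by~$\mu$. So we can make $p=13$.\Qed

\subsection{Computation}

\noindent{\bf Theorem 1} (Elkies \cite{Elkies}){\bf.}
{\em
Every connected cover of the $t$-line whose ramification is~(\ref{ram}),
and in particular $\XX_0(3)\to\XX(1)$, is isomorphic to the cover
$$
y^2+y=x^3+x^2-44704x-3655907,\qquad
t=\frac{F_{14}^2}{64F_4^7}=1-\frac{343F_9^3}{64F_4^7},
$$
where
\begin{align*}
F_4={}&x^2-1208x-227671+91y,\\[1ex]
F_9={}&(8x^3-384x^2-13656232x-678909344)\,y\\
&-(1015x^4+770584x^3+163098512x^2\\
&\qquad+29785004488x+2319185361392),\\[1ex]
F_{14}={}&8x^7+400071x^6-343453068x^5-238003853192x^4\\
&-116011622641292x^3-15704111899877744x^2\\
&-95316727595264672x+53553894620234333456\\
&-(8428x^5+19974360x^4+18880768004x^3+4128079708928x^2\\
&\qquad+335969653582304x+17681731246686360)\,y .
\end{align*}
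These functions satisfy $64F_4^7-343F_9^3=F_{14}^2$. The isomorphism is
unique, and is defined over every subfield of\/~$\C$ over which the given
cover is defined.
}

\medskip\noindent{\em Proof}\/:
We must find the five constants $a,b,c,q,r$ of Proposition~2. Applying
(\ref{rec}), with $X'=6Y$ and $Y'=9X^2+6aX+3b$, gives
\begin{align*}
B_0={}&X^2+qX+r+13Y,\\
4B_1={}&39X^2+26aX+13b+(4X+2q)Y,\\
B_2={}&X^3+uX^2+vX+w+(7X+3a)Y,\\
14B_3={}&66X^3+85aX^2+(50b+18a^2)X+42c+9ab\\
&+(14X^2+2mX+6v)Y,\\
35B_4={}&35X^4+(42a+16u-5q)X^3+(35b+4am-5v)X^2\\
&+(28c+3bm+6av-14w)X+2cm+3bv\\
&+(100X^2+128aX+50b+18a^2)Y,
\end{align*}
where $m=6u-q$ and the abbreviations $u,v,w$ are defined by
\begin{equation}\label{uvw}
26u=24a+5q,\qquad 13v=9b+3aq-2r,\qquad 26w=12c+3bq .
\end{equation}
By Proposition~1(i),
\begin{equation}\label{main}
70I=2\,(B_0\cdot35B_4)-5\,(4B_1\cdot14B_3)+210\,(B_2^2)=0 .
\end{equation}
We read off five coefficients of~(\ref{main}) in the basis
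$\{X^i,X^iY\}$. In each equation below, the three parentheses are the
coefficients of the three products in~(\ref{main}).

The coefficients of $X^5$ and $X^3Y$ give
\begin{align*}
2(42a+30q+16u+1300)-5(56a+20q+48u+2574)+210(2u+49)&=0,\\
2(674a+35q+208u)-5(704a+54q+468u)+210(6a+14u)&=0.
\end{align*}
Since $5q=26u-24a$, the left sides are $4(u-a+5)$ and $24(2a-u)$. Hence
$$
a=-5,\qquad u=-10,\qquad q=-28,\qquad m=-32 .
$$
With these values, the coefficients of $X^4$ and $X^2Y$ give
\begin{align*}
&2(35r+35b-5v-7740)-5(56b+24v-16371)+210(2v-355)=0,\\
&2(100r+505b-65v+26690)-5(382b+234v+33920)\\
&\hspace{21em}+210(14v+300)=0.
\end{align*}
By (\ref{uvw}) we have $2r=9b-13v+420$, so the left sides are
$15(7b-11v+435)$ and $340(v-33)$. Hence
$$
v=33,\qquad b=-\tfrac{72}{7},\qquad r=-\tfrac{711}{14}.
$$
Lastly, the coefficient of $XY$ gives
$$
2\bigl(364c-182w+\tfrac{239886}{7}\bigr)
-5\bigl(168c-\tfrac{82116}{7}\bigr)+210(14w-990)=0 .
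$$
By (\ref{uvw}) we have $13w=6c+432$, so the left side is
$\frac{500}{91}(196c+891)$. Hence
$$
c=-\tfrac{891}{196},\qquad w=\tfrac{3051}{98}.
$$
We have shown that
\begin{equation}\label{small}
Y^2=X^3-5X^2-\tfrac{72}{7}X-\tfrac{891}{196},\qquad
B_0=X^2-28X-\tfrac{711}{14}+13Y .
\end{equation}
By Proposition~1(ii) and the condition $t(P_0)=1$, this determines the
cover.

It remains to put the answer in the stated form. Define $x,y$ by
$$
X=\frac{x+82}{49},\qquad Y=\frac{2y+1}{686}.
$$
Then the cubic in~(\ref{small}) becomes the curve of the theorem, and
$7^4B_0=F_4$. Multiplying out $H=B_0B_2-B_1^2$ gives
\begin{align*}
16H={}&8\bigl(X^3-6X^2-\tfrac{4895}{7}X+\tfrac{22590}{49}\bigr)Y\\
&-29\bigl(5X^4+44X^3+\tfrac{208}{7}X^2+684X+\tfrac{174312}{343}\bigr),
\end{align*}
which in terms of $x,y$ says that $16\cdot7^9H=F_9$.
From (\ref{rec}) we get $H'=14(B_0B_3-B_1B_2)$, and so
$42T=3B_0H'-7B_0'H$. Let $D=\frac73\,d/dz$, so that $Dx=2y+1$ and
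$Dy=3x^2+2x-44704$. Then
$$
-224\cdot7^{14}\,T=7F_9\,DF_4-3F_4\,DF_9,
$$
and the right side multiplies out to the polynomial $F_{14}$ of the
theorem. Since $4\cdot224^2=49\cdot16^3$, Proposition~1(ii) now reads
$$
F_{14}^2=C_1\,t\,F_4^7,\qquad 343F_9^3=C_1\,(1-t)\,F_4^7,
$$
with $C_1=224^2C$. At $P_0$ we have $t=1$, $F_{14}\sim8x^7$ and
$F_4\sim x^2$, so $C_1=64$. This proves both formulas for~$t$, and adding
the two equations gives $F_{14}^2+343F_9^3=64F_4^7$.

An automorphism of~$E$ that preserves $t$ fixes $P_0$, where $t-1$ is a
local coordinate, and is therefore the identity. So the isomorphism of
covers just constructed is unique. If the given cover is defined over
$L\subset\C$, uniqueness makes the isomorphism invariant under
$\Aut(\C/L)$, and hence defined over~$L$. In particular the equations
describe $\XX_0(3)\to\XX(1)$ over~$K$, and its unique model
over~$\Q$.\Qed

\subsection{Application: monodromy and uniformization}

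The first statement below was also obtained in~\cite{Elkies}.
Equations like the one in the second are derived in~\cite{Sijsling} from
Belyi maps; here the equation is found before the map.

\medskip\noindent{\bf Corollary to Theorem 1.}
{\em
i) Up to conjugation there is exactly one triple in $S_{28}$ with
product~$1$ and cycle types $2^{14}$, $3^9\,1$, $7^4$. It generates
$\PSL_2(\F_{27})$.\\
ii) Away from $P_0$, each local inverse of $\HH\to\XX_0(3)$ is a ratio of
two solutions of the Lam\'e equation
$$
9D^2\phi+2(x+82)\phi=0,\qquad D=(2y+1)\,d/dx .
$$
}

\noindent{\em Proof}\/:
i) An orbit that missed the fixed point of the second permutation would
have size divisible by~$42$, so such a triple is transitive. By the
Riemann existence theorem it is the monodromy of a connected cover with
ramification~(\ref{ram}), and by Theorem~1 that cover is $\XX_0(3)$.

ii) The functions $(\tau')^{-1/2}$ and $\tau\,(\tau')^{-1/2}$ satisfy
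$\phi''+\frac12\{\tau,z\}\phi=0$, that is, $\phi''+2X\phi=0$.
Substitute $d/dz=\frac37D$ and $X=(x+82)/49$.\Qed

\end{document}
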